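\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fin}{\mathit{FIN}}
\newcommand{\vcyc}{\mathit{VCYC}}
\newcommand{\efin}{\underline{E}}
\newcommand{\evc}{\underline{\underline{E}}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}

\begin{document}

\title[Virtually cyclic dimension via commensurators]{Virtually cyclic dimension of $3$-manifold groups via commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}

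\begin{abstract}
Joecken, Lafont and S\'anchez Salda\~na determined the virtually cyclic geometric dimension of the fundamental group of every closed orientable $3$-manifold. We give a short proof of their theorem, based on the fact that an infinite cover of a closed $3$-manifold is homotopy equivalent to a $2$-complex. The proof does not use the JSJ decomposition, the geometrization theorem, or Bredon cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{family} of subgroups of a group $\Gamma$ is a non-empty set $\F$ of subgroups that contains all conjugates and all subgroups of its members. A \emph{model for $E_\F\Gamma$} is a $\Gamma$-CW-complex $X$ with isotropy groups in $\F$ such that $X^K$ is contractible for each $K\in\F$. The least dimension of a model is written $\gd_\F(\Gamma)$. For the family $\fin$ of finite subgroups one writes $\efin\Gamma$ and $\gdfin(\Gamma)$. For the family $\vcyc$ of virtually cyclic subgroups, which appears in the Farrell--Jones conjecture, one writes $\evc\Gamma$ and $\gdvc(\Gamma)$.

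The purpose of this paper is to give a new proof of the following theorem of Joecken, Lafont and S\'anchez Salda\~na. In it, \emph{non-elementary} means not virtually cyclic.

\begin{theorem}[{\cite[Theorem 1.1]{JLS21}}]\label{thm:main}
If $\Gamma$ is the fundamental group of a connected, closed, oriented $3$-manifold, then $\gdvc(\Gamma)\leq 4$. More precisely:
\begin{enumerate}
\item $\gdvc(\Gamma)=0$ exactly when $\Gamma$ is virtually cyclic;
\item $\gdvc(\Gamma)=2$ exactly when $\Gamma$ is a non-elementary free product of virtually cyclic groups;
\item $\gdvc(\Gamma)=4$ exactly when $\Gamma$ has a subgroup isomorphic to $\Z^3$;
\item $\gdvc(\Gamma)=3$ otherwise.
\end{enumerate}
\end{theorem}

The proof in \cite{JLS21} starts from geometrization. It treats hyperbolic manifolds, the various kinds of Seifert manifolds, torus bundles and twisted doubles one at a time. For the remaining prime manifolds it shows that the JSJ splitting is acylindrical. This produces a model of dimension $4$, and a computation in Bredon cohomology then lowers the bound to $3$. The JSJ approach was later applied to families of virtually abelian subgroups in \cite{LS21}.

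We never cut a prime manifold into geometric pieces. Let $G$ be the fundamental group of an aspherical prime summand. The push-out of L\"uck and Weiermann \cite{LW12} builds $\evc G$ from $EG$ by attaching, for each commensurator $N$ of an infinite cyclic subgroup, a mapping cylinder on $EN$. The main observation is that \emph{if $N$ has infinite index, then it is the fundamental group of an open aspherical $3$-manifold, so $EN\times[0,1]$ can be taken to have dimension $3$ rather than $4$}. Unless $G$ contains $\Z^3$, at most one commensurability class has a commensurator of finite index. That class needs no cylinder, because we can build it into the space we start from.

Our tools are the classical facts about $3$-manifolds stated in Section \ref{sec:3mflds}. The deepest is the Seifert fiber space theorem, which predates geometrization and is a consequence of it. No result of \cite{JLS21} is assumed.

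Section \ref{sec:prelim} fixes notation. Section \ref{sec:pushout} contains two standard constructions of classifying spaces, with proofs, and applies them to free products. Section \ref{sec:aspherical} is the heart of the paper and handles all aspherical summands together. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. An optional appendix reproves one of the quoted facts, to show that it does not depend on the JSJ decomposition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric dimension}
We refer to \cite{Lu05} for the following basic facts. Models for $E_\F G$ exist. Every $G$-CW-complex with isotropy in $\F$ has a cellular $G$-map to any model, and this map is unique up to $G$-homotopy. Hence all models are $G$-homotopy equivalent, and
\begin{equation}\label{eq:lower}
H_n(X/G;\Z)\neq0 \text{ for some model } X \quad\Longrightarrow\quad \gd_\F(G)\geq n.
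\end{equation}
For $L\leq G$, the symbols $E_\F L$ and $\gd_\F(L)$ refer to the members of $\F$ contained in $L$. Restricting the action shows that $\gd_\F(L)\leq\gd_\F(G)$.

\subsection{Commensurators}
Two infinite virtually cyclic subgroups of $G$ are \emph{commensurable} if their intersection is infinite. This is an equivalence relation, and we call the equivalence class $[H]$ of $H$ simply its \emph{class}. The group $G$ permutes the classes by conjugation. The stabilizer $N[H]$ of $[H]$ is the \emph{commensurator} of $H$, and it contains every member of $[H]$. The members of $[H]$ and the finite subgroups of $N[H]$ together form a family $\F[H]$ of subgroups of $N[H]$.

\begin{lemma}\label{lem:quotient}
Let $C$ be an infinite cyclic normal subgroup of a group $L$. If $L/C$ acts properly by isometries on $\E^r$ or $\Hyp^r$, then $\gd_{\F[C]}(L)\leq r$.
\end{lemma}

\begin{proof}
With an invariant triangulation, the space is a model for $\efin(L/C)$. A subgroup of $L$ belongs to $\F[C]$ exactly when its image in $L/C$ is finite.
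\end{proof}

\section{3-manifolds and their fundamental groups}\label{sec:3mflds}

All $3$-manifolds in this paper are connected and orientable. We quote five results.

\begin{theorem}[Prime decomposition and sphere theorem, {\cite[Chapters 3 and 4]{He76}}]\label{thm:prime}
A compact $3$-manifold is a finite connected sum of irreducible manifolds and copies of $S^1\times S^2$. A closed irreducible $3$-manifold with infinite fundamental group is aspherical.
\end{theorem}

\begin{theorem}[Whitehead, {\cite[Lemma 2.1]{Wh61}}]\label{thm:spine}
A non-compact $3$-manifold without boundary is homotopy equivalent to a complex of dimension at most $2$.
\end{theorem}

\begin{theorem}[Scott, \cite{Sc73}]\label{thm:core}
If the fundamental group of a $3$-manifold is finitely generated, then it is the fundamental group of a compact $3$-manifold.
\end{theorem}

\begin{theorem}[Seifert fiber space theorem]\label{thm:sfs}
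Let $W$ be a compact irreducible $3$-manifold such that $\pi_1(W)$ has an infinite cyclic normal subgroup. Then $W$ is Seifert fibered. Consequently a regular fiber generates an infinite cyclic normal subgroup $Z$, and $\pi_1(W)/Z$ is finite or isomorphic to a discrete group of isometries of $\E^2$ or $\Hyp^2$.
\end{theorem}

The Haken case is due to Waldhausen \cite{Wa67}, Gordon--Heil, and Jaco--Shalen \cite{JS79}. The proof was completed by Casson--Jungreis \cite{CJ94} and Gabai \cite{Ga92}, after work of Scott, Mess and Tukia; see the survey \cite{Pr12}. For the last sentence of the statement see \cite[\S2 and Lemma 3.2]{Sc83}.

\begin{theorem}[Kropholler, {\cite[Proposition 1]{Kr90}}; see also \cite{JS79,Sh01}]\label{thm:bs}
Let $P$ be a closed irreducible $3$-manifold, and let $a\in\pi_1(P)$ have infinite order. If $a^p$ is conjugate to $a^q$, then $|p|=|q|$.
\end{theorem}

\section{Push-out constructions}\label{sec:pushout}

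\subsection{Adding commensurability classes}
The following is a minor variant of \cite[Theorem 2.3]{LW12}, with the same proof.

Let $\fin\subseteq\F\subseteq\vcyc$ be a family of subgroups of $G$ that contains the whole class of each of its infinite members. Let $\calH$ be a set of infinite cyclic subgroups representing each $G$-orbit of classes outside $\F$ exactly once. Choose a model $B$ for $E_\F G$. For $H\in\calH$, choose models $U_H$ for $\efin N[H]$ and $Y_H$ for $E_{\F[H]}N[H]$. Cellular $N[H]$-maps $Y_H\leftarrow U_H\to B$ exist, and they induce $G$-maps
\[
Y=\coprod_{H\in\calH}G\times_{N[H]}Y_H\ \longleftarrow\ U=\coprod_{H\in\calH}G\times_{N[H]}U_H\ \longrightarrow\ B.
\]

\begin{proposition}\label{prop:pushout}
The double mapping cylinder $X=Y\cup (U\times[0,1])\cup B$ is a model for $\evc G$. In particular,
\[
\gdvc(G)\leq\sup\bigl\{\gd_\F(G),\ \gdfin(N[H])+1,\ \gd_{\F[H]}(N[H])\ :\ H\in\calH\bigr\}.
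\]
\end{proposition}

\begin{proof}
All isotropy groups of $X$ are virtually cyclic. Both $U$ and $Y$ have one component for each class outside $\F$, and the map $U\to Y$ respects this indexing. Let $K\leq G$ be virtually cyclic.

If $K$ is finite, then its fixed set in each $K$-invariant component of $U$ or $Y$ is contractible. So $U^K\to Y^K$ is a homotopy equivalence, and $X^K\simeq B^K$ is contractible.

If $K$ is infinite, then $U^K$ is empty, and $K$ fixes a point in the component of $Y$ indexed by a class only if it belongs to that class. Thus $X^K=B^K$ if $K\in\F$. Otherwise $X^K$ is the fixed set of $K$ in the component of $Y$ indexed by $[K]$. In both cases $X^K$ is contractible.
\end{proof}

When $G$ is torsion-free and $\F=\fin$, the quotient $X/G$ has the Mayer--Vietoris sequence
\begin{equation}\label{eq:mv}
H_{n+1}(X/G)\to\bigoplus_{H\in\calH}H_n(N[H])\xrightarrow{\ \alpha\ }H_n(G)\oplus\bigoplus_{H\in\calH}H_n(Y_H/N[H])\to H_n(X/G),
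\end{equation}
with integer coefficients. It gives the following known bound (see \cite{CFH06,LW12}).

\begin{corollary}\label{cor:abelian}
For $n\geq2$ we have $\gdvc(\Z^n)\geq n+1$.
\end{corollary}

\begin{proof}
Take for $\calH$ the infinite set of maximal cyclic subgroups. Then $N[H]=\Z^n$, and by Lemma \ref{lem:quotient} we may take $Y_H$ of dimension at most $n-1$. So $\alpha$ is a map $\bigoplus_\calH\Z\to\Z$, which cannot be injective. Hence $H_{n+1}(X/\Z^n)\neq0$, and \eqref{eq:lower} applies.
\end{proof}

\subsection{Groups acting on trees}
All actions on trees are without inversions.

\begin{proposition}\label{prop:tree}
Suppose that $G$ acts on a tree $T$, and that each member of a family $\F$ fixes a vertex. Then
\[
\gd_\F(G)\leq\sup\{\gd_\F(G_v),\ \gd_\F(G_e)+1\ :\ v\text{ a vertex},\ e\text{ an edge}\}.
\]
\end{proposition}

\begin{proof}
Replace each orbit of vertices $G/G_v$ by $G\times_{G_v}E_\F G_v$, and each orbit of edges $G/G_e\times[0,1]$ by $(G\times_{G_e}E_\F G_e)\times[0,1]$. Attach the two ends equivariantly, using cellular $G_e$-maps from $E_\F G_e$ to the spaces over the endpoints of $e$. The resulting complex has isotropy in $\F$. For $K\in\F$, its $K$-fixed set is a tree of contractible complexes over the non-empty tree $T^K$, and so is contractible.
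\end{proof}

We need two applications. For the first, compare \cite[\S4]{LW12}. The second is the reduction to prime manifolds found in \cite[\S4]{JLS21}, where it is derived from \cite{LO09}.

\begin{corollary}\label{cor:union}
If $G$ is the union of subgroups $L_1\leq L_2\leq\cdots$ and $\F\subseteq\vcyc$ is a family of subgroups of $G$, then $\gd_\F(G)\leq1+\sup_n\gd_\F(L_n)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:tree} to the tree with vertex set $\coprod_nG/L_n$ in which $gL_n$ is joined to $gL_{n+1}$. All stabilizers are conjugates of the $L_n$. Each member of $\F$ is finitely generated, so it lies in some $L_n$.
\end{proof}

\begin{corollary}\label{cor:free}
If $G=G_1*\cdots*G_k$, then $\gdvc(G)\leq\max\{2,\gdvc(G_1),\dots,\gdvc(G_k)\}$.
\end{corollary}

\begin{proof}
Let $\F$ consist of the virtually cyclic subgroups that fix a vertex of the Bass--Serre tree. Edge stabilizers are trivial, so Proposition \ref{prop:tree} gives $\gd_\F(G)\leq\max_i\{1,\gdvc(G_i)\}$. A group with a finite orbit in a tree fixes a vertex, so Proposition \ref{prop:pushout} applies to $\F$.

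An infinite cyclic subgroup $H\notin\F$ translates along an axis, which it shares with all its non-trivial subgroups. Hence $N[H]$ preserves this line. It acts there with trivial edge stabilizers, so it embeds in the infinite dihedral group. We may therefore take $U_H$ to be a line and $Y_H$ to be a point.
\end{proof}

\section{The aspherical case}\label{sec:aspherical}

Throughout this section $P$ is a closed irreducible $3$-manifold with infinite fundamental group $G$. Since $P$ is aspherical, $G$ is torsion-free, $\gdfin(G)=3$ and $H_3(G)\cong\Z$. In particular, every virtually cyclic subgroup of $G$ is cyclic.

\subsection{Subgroups with a normal cyclic subgroup}

\begin{lemma}\label{lem:irreducible}
Let $H\leq G$ be infinite cyclic, and let $L$ be finitely generated with $H\leq L\leq N[H]$. Then $L$ is the fundamental group of a compact irreducible $3$-manifold.
\end{lemma}

\begin{proof}
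If $L$ is cyclic, take a solid torus. Otherwise, apply Theorem \ref{thm:core} to the cover of $P$ corresponding to $L$. By Theorem \ref{thm:prime}, it then suffices to show that $L$ is not a non-trivial free product.

So let $L$ act on a tree with trivial edge stabilizers. If $H$ had an axis, then $L$ would be virtually cyclic, as in the proof of Corollary \ref{cor:free}, and hence cyclic. Thus $H$ fixes a vertex. No non-trivial subgroup of $H$ fixes another vertex, so this vertex is fixed by $L$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $L\leq G$ be finitely generated, with an infinite cyclic normal subgroup $C$. Then:
\begin{enumerate}
\item $\gd_{\F[C]}(L)\leq2$;
\item $L$ is cyclic or contains $\Z^2$;
\item if $L$ has an infinite cyclic normal subgroup outside $[C]$, then $L$ is virtually abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:irreducible} allows us to apply Theorem \ref{thm:sfs}. Let $Z\leq L$ be the fiber subgroup, and put $Q=L/Z$. If $Q$ is finite, then $L$ is cyclic and there is nothing to prove. So assume that $Q$ is an infinite, finitely generated, discrete group of isometries of $\E^2$ or $\Hyp^2$. It has an element of infinite order. The square of a lift of this element centralizes $Z$, which proves (2).

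We claim that if $L$ has an infinite cyclic normal subgroup $D\notin[Z]$, then $L$ is virtually $\Z^{r+1}$ with $r\leq2$. Indeed, $D$ embeds in $Q$ as a normal subgroup. It follows that $Q$ is virtually $\Z^r$ with $r\in\{1,2\}$. For $\E^2$ this is Bieberbach's theorem. For $\Hyp^2$ it holds because $Q$ preserves the set of one or two points at infinity fixed by $D$, and so is virtually cyclic. Hence $L/(Z\times D)$ is virtually $\Z^{r-1}$, and in particular virtually cyclic. Since the centralizer of $Z\times D$ has index at most $4$ in $L$, the claim follows.

Under the hypothesis of (3), one of the two normal subgroups lies outside $[Z]$, so the claim proves (3). If $C\in[Z]$, then (1) is Lemma \ref{lem:quotient} applied to $Z$. If $C\notin[Z]$, then $L/C$ is virtually $\Z^r$ by the claim. It therefore acts properly by isometries on $\E^r$, and (1) is Lemma \ref{lem:quotient} applied to $C$.
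\end{proof}

\subsection{Commensurators in $G$}
We pass from normalizers to commensurators by exhaustion. This device is taken from L\"uck \cite[Lemma 4.2]{Lu09}; see also \cite{DP13} and \cite[\S2]{HL26}.

\begin{proposition}\label{prop:comm}
Let $H\leq G$ be infinite cyclic.
\begin{enumerate}
\item We have $\gd_{\F[H]}(N[H])\leq3$.
\item If $N[H]$ has infinite index in $G$, then $\gdfin(N[H])\leq2$.
\item If $N[H]$ has finite index in $G$, then $G$ contains $\Z^2$.
\item If $N[H]$ and $N[K]$ have finite index in $G$ and $[H]\neq[K]$, then $G$ contains $\Z^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=\langle a\rangle$. By Theorem \ref{thm:bs}, each $g\in N[H]$ satisfies $ga^mg^{-1}=a^{\pm m}$ for some $m\geq1$. Taking a common multiple of these exponents over a generating set, we see that
\begin{equation}\label{eq:normalizes}
\text{every finitely generated subgroup of $N[H]$ normalizes a non-trivial subgroup of $H$.}
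\end{equation}

(1) The countable group $N[H]$ is an increasing union of finitely generated subgroups $L_n$ containing $H$. By \eqref{eq:normalizes} and Lemma \ref{lem:normal}(1), $\gd_{\F[H]}(L_n)\leq2$. Now use Corollary \ref{cor:union}.

(2) The cover of $P$ corresponding to $N[H]$ is aspherical and non-compact. By Theorem \ref{thm:spine} it is homotopy equivalent to a complex of dimension at most $2$. The universal cover of this complex is a model for $\efin N[H]$.

(3) The group $N[H]$ is finitely generated and not cyclic. Apply \eqref{eq:normalizes} and Lemma \ref{lem:normal}(2).

(4) The group $L=N[H]\cap N[K]$ has finite index, so it is finitely generated. By \eqref{eq:normalizes} it normalizes non-trivial subgroups of $H\cap L$ and of $K\cap L$. By Lemma \ref{lem:normal}(3) it is virtually abelian. Thus $G$ is virtually $\Z^n$, and $n=3$ because $\Z^n$ is the fundamental group of a finite cover of $P$.
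\end{proof}

\subsection{The dimension of $G$}

\begin{theorem}\label{thm:aspherical}
We have $3\leq\gdvc(G)\leq4$. If $G$ does not contain $\Z^3$, then $\gdvc(G)=3$.
\end{theorem}

\begin{proof}
Every subgroup $N\leq G$ has $\gdfin(N)\leq3$. So Proposition \ref{prop:pushout} with $\F=\fin$, together with Proposition \ref{prop:comm}(1), gives $\gdvc(G)\leq4$.

Now suppose that $G$ does not contain $\Z^3$. Let $\F$ consist of the trivial subgroup and the infinite cyclic subgroups whose commensurator has finite index. By Proposition \ref{prop:comm}(4), $\F$ contains at most one class. If it contains none, then $\gd_\F(G)=\gdfin(G)=3$. If it contains a class $[K]$, then uniqueness makes $[K]$ invariant under conjugation. In that case $N[K]=G$ and $\F=\F[K]$, so $\gd_\F(G)\leq3$ by Proposition \ref{prop:comm}(1). Every class outside $\F$ has a commensurator of infinite index. Proposition \ref{prop:pushout} and parts (1) and (2) of Proposition \ref{prop:comm} therefore give
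\[
\gdvc(G)\leq\max\{3,\ 2+1,\ 3\}=3.
\]

It remains to prove the lower bound. If $G$ contains $\Z^2$, it follows from Corollary \ref{cor:abelian}. Otherwise we argue as is done for closed hyperbolic manifolds in \cite[\S6]{JLS21}. By parts (2) and (3) of Proposition \ref{prop:comm}, $H_3(N[H])=0$ for every infinite cyclic $H$. By \eqref{eq:mv}, the group $H_3(G)\cong\Z$ injects into $H_3(X/G)$, and \eqref{eq:lower} gives $\gdvc(G)\geq3$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:prime}, $\Gamma=\Gamma_1*\cdots*\Gamma_k$, where each $\Gamma_i$ is finite, infinite cyclic, or a group as in Section \ref{sec:aspherical}. Corollary \ref{cor:free} and Theorem \ref{thm:aspherical} give $\gdvc(\Gamma)\leq4$. The four conditions on $\Gamma$ cover all cases and the four values are distinct. So it is enough to show that each condition implies the stated value.

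\smallskip
\noindent\textbf{Statement (1).} If $\Gamma$ is virtually cyclic, a point is a model for $\evc\Gamma$.

\smallskip
\noindent\textbf{Statement (2).} Let $\Gamma$ be a non-elementary free product of virtually cyclic groups. Since $\Gamma$ is finitely generated, only finitely many factors are non-trivial, and Corollary \ref{cor:free} gives $\gdvc(\Gamma)\leq2$. A model of dimension at most $1$ would be a tree on which every element of $\Gamma$ has a fixed point. A finitely generated group acting in this way has a global fixed point \cite[\S I.6.5]{Se03}, so $\Gamma$ would be virtually cyclic. Hence $\gdvc(\Gamma)=2$.

\smallskip
\noindent\textbf{Statement (3).} If $\Gamma$ contains $\Z^3$, then $\gdvc(\Gamma)\geq4$ by Corollary \ref{cor:abelian}.

\smallskip
\noindent\textbf{Statement (4).} In the remaining case some $\Gamma_i$ is not virtually cyclic, and no $\Gamma_i$ contains $\Z^3$. Theorem \ref{thm:aspherical} gives $\max_i\gdvc(\Gamma_i)=3$. Then $\gdvc(\Gamma)\geq3$ by restriction to subgroups, and $\gdvc(\Gamma)\leq3$ by Corollary \ref{cor:free}.
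\end{proof}

\appendix
\section{Conjugate powers}

The proof of Theorem \ref{thm:main} is complete. However, some proofs of Theorem \ref{thm:bs}, such as those in \cite{JS79} and \cite{HL26}, rely on JSJ theory. We therefore derive it from Theorem \ref{thm:sfs} and Lemmas \ref{lem:irreducible} and \ref{lem:normal}; neither lemma used it. The method of cutting along a surface is classical (compare \cite{Wa67}), and we claim no novelty for it.

\begin{proof}[Proof of Theorem \ref{thm:bs}]
Suppose that $ta^pt^{-1}=a^q$ with $|p|\neq|q|$; then $pq\neq0$. Put $H=\langle a\rangle$ and $L=\langle a,t\rangle\leq N[H]$. For $g\in L$, choose non-zero $m,n$ with $ga^mg^{-1}=a^n$, and set $\Delta(g)=|n/m|$. This defines a homomorphism from $L$ onto the infinite cyclic group generated by $|q/p|$.

By Lemma \ref{lem:irreducible}, $L=\pi_1(W)$ with $W$ compact and irreducible. The class $\Delta\in H^1(W;\Z)$ is dual to a two-sided incompressible surface $S$ \cite[Chapter 6]{He76}. We discard the separating components of $S$, which does not change the class. Let $T$ be the Bass--Serre tree of the splitting of $L$ along $S$. Every edge of $T/L$ lies on a circuit, so every edge of $T$ lies on an axis, and $T$ has no proper invariant subtree.

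Since $a^p$ and $a^q$ have the same translation length, $a$ fixes a vertex. The points fixed by some non-trivial power of $a$ form an invariant subtree, which must be all of $T$. So each edge group $L_e$ contains and commensurates a member of $[H]$. This forces the components of $S$ to be annuli and tori. Thus $L_e$ has a unique maximal cyclic subgroup $C_e$ belonging to $[H]$, and $C_e$ is generated by a simple closed curve on $S$.

We claim that $C_e$ is the same for all edges $e$ at a vertex $v$. Let $V$ be the corresponding piece of $W$ cut along $S$; it is compact and irreducible. The group $L_v=\pi_1(V)$ is finitely generated, lies in $\ker\Delta$, and meets $H$ non-trivially. So it has a normal subgroup in $[H]$, and $V$ is Seifert fibered by Theorem \ref{thm:sfs}.

If $V$ is a solid torus, then $S$ meets $\partial V$ in disjoint essential annuli. Their cores are parallel, and the claim follows. Otherwise $\partial V$ consists of incompressible tori, and each $C_e$ is the maximal cyclic subgroup in $[H]$ of some peripheral subgroup $\Z^2\leq L_v$. The fiber subgroup $Z$ is maximal cyclic in every peripheral subgroup. So if $Z\in[H]$, then every $C_e$ equals $Z$. If $Z\notin[H]$, then $L_v$ is virtually abelian by Lemma \ref{lem:normal}(3). The group of the base orbifold is then $\Z$ or $\Z/2*\Z/2$, so $V$ is an interval bundle over the torus or the Klein bottle. In this case $L_v$ has only one peripheral subgroup, and the claim follows again.

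As $T$ is connected, $C_e$ does not depend on $e$. Since $gC_eg^{-1}=C_{ge}$, it is normal in $L$. This makes $\Delta$ trivial, a contradiction.
\end{proof}

\begin{thebibliography}{CFH06}

\bibitem[CJ94]{CJ94} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered $3$-manifolds}, Invent. Math. 118 (1994), 441--456.

\bibitem[CFH06]{CFH06} F. Connolly, B. Fehrman and M. Hartglass, \emph{On the dimension of the virtually cyclic classifying space of a crystallographic group}, preprint, 2006.

\bibitem[DP13]{DP13} D. Degrijse and N. Petrosyan, \emph{Commensurators and classifying spaces with virtually cyclic stabilizers}, Groups Geom. Dyn. 7 (2013); arXiv:1108.6279.

\bibitem[Ga92]{Ga92} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992), 447--510.

\bibitem[He76]{He76} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

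\bibitem[HL26]{HL26} J. Hern\'andez Hern\'andez and P. L. Le\'on \'Alvarez, \emph{Balanced groups and the virtually cyclic dimension of poly-surfaces groups}, arXiv:2603.13096.

\bibitem[JS79]{JS79} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[JLS21]{JLS21} K. Joecken, J.-F. Lafont and L. J. S\'anchez Salda\~na, \emph{Virtually cyclic dimension for $3$-manifold groups}, Groups Geom. Dyn. 15 (2021); numbering as in arXiv:1904.04632.

\bibitem[Kr90]{Kr90} P. H. Kropholler, \emph{A note on centrality in $3$-manifold groups}, Math. Proc. Cambridge Philos. Soc. 107 (1990), 261--266.

\bibitem[LO09]{LO09} J.-F. Lafont and I. J. Ortiz, \emph{Splitting formulas for certain Waldhausen Nil-groups}, J. London Math. Soc. 79 (2009), 309--322.

\bibitem[LS21]{LS21} P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{Classifying spaces for the family of virtually abelian subgroups of orientable $3$-manifold groups}, arXiv:2105.05905.

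\bibitem[L\"u05]{Lu05} W. L\"uck, \emph{Survey on classifying spaces for families of subgroups}, in: Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. 248, Birkh\"auser, 2005, 269--322.

\bibitem[L\"u09]{Lu09} W. L\"uck, \emph{On the classifying space of the family of virtually cyclic subgroups for $\mathrm{CAT}(0)$-groups}, M\"unster J. Math. 2 (2009), 201--214.

\bibitem[LW12]{LW12} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem[Pr12]{Pr12} J.-P. Pr\'eaux, \emph{A survey on Seifert fibre space conjecture}, arXiv:1202.4142.

\bibitem[Sc73]{Sc73} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem[Sc83]{Sc83} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

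\bibitem[Se03]{Se03} J.-P. Serre, \emph{Trees}, Springer Monographs in Mathematics, Springer, 2003.

\bibitem[Sh01]{Sh01} P. B. Shalen, \emph{Three-manifolds and Baumslag--Solitar groups}, Topology Appl. 110 (2001), 113--118.

\bibitem[Wa67]{Wa67} F. Waldhausen, \emph{Gruppen mit Zentrum und $3$-dimensionale Mannigfaltigkeiten}, Topology 6 (1967), 505--517.

\bibitem[Wh61]{Wh61} J. H. C. Whitehead, \emph{The immersion of an open $3$-manifold in Euclidean $3$-space}, Proc. London Math. Soc. (3) 11 (1961), 81--90.

\end{thebibliography}

\end{document}
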